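\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newenvironment{pr}[1]
  {\medskip\noindent{\bf Proof of {#1}.\ }}{\hfill\qed\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\io}{\int_\Omega}

\title[Entropy inequalities of order four]{Entropy inequalities of order four in every dimension, optimal constants and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all isotropic integral inequalities of order four with a power weight, on the torus and on convex domains of dimension $d\ge2$. Each of them follows from two squares, and each holds as soon as it holds for radial functions. Systematic integration by parts is therefore complete at this order. Next, we compute the optimal constants in two inequalities for the dissipation of the Fisher information. We then find exactly which generalized Fisher informations decrease along the porous medium and fast diffusion equations, that is, the multidimensional form of the strong coercivity condition of Germain and LeFloch. Finally, we find all power entropies of the Derrida--Lebowitz--Speer--Spohn equation.
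\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about a nonlinear diffusion equation comes from its Lyapunov functionals, see \cite{Ju}. The two most common families are the power entropies and the generalized Fisher informations,
\[
E_\alpha(u):=\io h_\alpha(u)\,dx,\quad h_\alpha''(u)=u^{\alpha-2},
\qquad
I_\beta(u):=\frac12\io u^\beta|\nabla u|^2dx .
\]
Differentiating $I_\beta$ along an equation of second order, or $E_\alpha$ along an equation of fourth order, produces an integral with four derivatives and a weight $u^\sigma$. The problem is to decide its sign.

J\"ungel and Matthes \cite{JM06} turned this task into an algorithm: one adds divergences to the integrand until it becomes pointwise non-negative. If the algorithm succeeds, an inequality is proved. If it fails, nothing follows, because an integral might be non-negative for no pointwise reason. The same distinction appears in the recent work \cite{ACM}. In one dimension the gap can be closed at order four by testing with regularized powers $|x|^\tau$, see \cite{La,JM06}. To our knowledge it has remained open for $d\ge2$. We recall three instances.

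The first concerns the equation
\begin{equation}\label{PME}
u_t=\nabla\cdot(u^{m-1}\nabla u),\qquad m\in\R .
\end{equation}
For $d=1$, $I_\beta$ is non-increasing if and only if $2m-4\le\beta\le2m-1$. This is the strong coercivity condition of Germain and LeFloch \cite{GL} for Navier--Stokes--Korteweg fluids. For $d\ge2$ various sufficient conditions are known \cite{CJS,AB,JP}. For example, Alazard and Bresch \cite{AB} obtain $0\le\beta\le(1+\sqrt7)/2$ when $m=2$, and J\"ungel and Philipp \cite{JP} obtain $-2d(d+2)/(2d^2+1)<\beta\le0$ when $m=1$.

The second concerns the Derrida--Lebowitz--Speer--Spohn (DLSS) equation \cite{DLSS}
\begin{equation}\label{DLSS}
u_t+\sum_{i,j}\partial_i\partial_j\big(u\,\partial_i\partial_j\log u\big)=0 .
\end{equation}
By \cite{JM08}, $E_\alpha$ is non-increasing for $(\sqrt d-1)^2\le(d+2)\alpha\le(\sqrt d+1)^2$. For radial solutions Bukal, J\"ungel and Matthes \cite{BJM} found a larger range when $d=2,3$ or $d\ge8$, and they excluded some exponents by power-law trial functions. This leaves two questions: whether the symmetry is needed, and where the true endpoints lie.

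The third concerns the inequalities
\begin{align}
\io\frac{|\nabla u|^4}{u^3}\,dx&\le C_1\io u|D^2\log u|^2dx,\label{ineq1}\\
\io|D^2\sqrt u|^2dx&\le C_2\io u|D^2\log u|^2dx,\label{ineq2}
\end{align}
for positive functions with zero Neumann data. They were proved in arbitrary smooth bounded domains by Winkler \cite{Wi} and by Cie\'slak, Fuest, Hajduk and Sier\.z\k{e}ga \cite{CFHS}, respectively. A version for nonlinear diffusion is given in \cite{CFH}.

We settle all three questions by one theorem. In Section \ref{squares} the integrals of order four are reduced to two ratios, and two families of squares confine these ratios to the region above two parabolas. Section \ref{main} contains the main result, Theorem \ref{thm:main}: every point on the boundary of this region is a limit of radial functions. One parabola is reached by Barenblatt-type profiles, and the other by powers of harmonic functions. Hence there are no further inequalities. The optimal constants in \eqref{ineq1} and \eqref{ineq2} are found in Section \ref{constants}, both for convex and for arbitrary domains. Section \ref{porous} treats \eqref{PME}. There we show in particular that the one-dimensional range of $\beta$ survives in dimension $d$ exactly when $m\ge(5d-2)/(3d)$. Section \ref{quantum} treats \eqref{DLSS}, and shows that the radial range of \cite{BJM} is the exact range for all solutions.

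Our results concern power weights and smooth positive solutions. We make no claim of completeness for general weights or for higher orders.

\section{Integration by parts in a bounded domain}\label{squares}

Throughout the paper $d\ge2$ and $\sigma\in\R$, and $\Omega$ is either the torus $\T^d$ or a smooth bounded domain in $\R^d$ with outer normal $\nu$. We say that $\Omega$ is of \emph{convex type} if it is the torus or a convex domain. Let $\V(\Omega)$ be the set of non-constant $v\in C^\infty(\bar\Omega)$ with $\partial_\nu v=0$ on $\partial\Omega$. In the applications $v=\log u$. We set
\begin{gather*}
X:=\io e^{\sigma v}|D^2v|^2dx,\qquad
Y:=\io e^{\sigma v}(\Delta v)^2dx,\qquad
Z:=\io e^{\sigma v}|\nabla v|^4dx,\\
A:=\io e^{\sigma v}D^2v(\nabla v,\nabla v)\,dx,\qquad
S:=\io e^{\sigma v}|\nabla v|^2\Delta v\,dx,\\
B:=-\frac12\int_{\partial\Omega}e^{\sigma v}\,\partial_\nu|\nabla v|^2\,d\mathcal H^{d-1},
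\end{gather*}
with $B=0$ on the torus. Since $Z>0$, we may define
\[
\xi:=\frac AZ,\qquad \eta:=\frac{X+B}{Z}.
\]
Write $M^\circ:=M-\frac1d(\operatorname{tr}M)\,\mathrm{Id}$ for the trace-free part of a matrix. For $k\in\R$ consider the squares
\[
P_k:=\io e^{\sigma v}\big(\Delta v+k|\nabla v|^2\big)^2dx,\qquad
Q_k:=\io e^{\sigma v}\big|(D^2v+k\nabla v\otimes\nabla v)^\circ\big|^2dx,
\]
and the polynomials
\[
p(\xi):=4\xi^2+\sigma\xi,\qquad
q(\xi):=\frac{(d+2)^2\xi^2+(5d+1)\sigma\xi+d\sigma^2}{(d-1)^2}.
\]
We put $\Phi:=\max\{p,q\}$ and $\Psi(\xi):=\xi^2+(3\xi+\sigma)^2/(d-1)$. Expanding, one checks that
\begin{equation}\label{pq}
(d-1)^2(q-p)=d(3\xi+\sigma)\big(\sigma-(d-4)\xi\big),\qquad p+(d-1)q=d\Psi .
\end{equation}

The computation in this section is of a familiar kind. The two identities in \eqref{ibp} and the use of the trace-free Hessian can be found, for example, in \cite{JM08,DEL}.

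\begin{theorem}\label{thm:squares}
For every $v\in\V(\Omega)$ we have
\begin{equation}\label{ibp}
S=-\sigma Z-2A,\qquad Y=X+B+\sigma(\sigma Z+3A).
\end{equation}
Moreover, for every $k\in\R$,
\begin{align}
\frac{P_k}{Z}&=\eta-p(\xi)+(k-\sigma-2\xi)^2,\label{P}\\
\frac d{d-1}\,\frac{Q_k+B}{Z}&=\eta-q(\xi)+\Big(k+\frac{(d+2)\xi+\sigma}{d-1}\Big)^2.\label{Q}
\end{align}
\end{theorem}

The sign of $B$ is given by a classical fact, see \cite[Section 3.1]{Gr}.

\begin{lem}\label{lem:convex}
If $\Omega$ is a smooth bounded convex domain, $v\in C^2(\bar\Omega)$ and $\partial_\nu v=0$ on $\partial\Omega$, then $\partial_\nu|\nabla v|^2\le0$ on $\partial\Omega$.
\end{lem}

\begin{cor}\label{cor:lower}
Let $v\in\V(\Omega)$. Then $X/Z\ge\Psi(\xi)$. If $\Omega$ is of convex type, then also $\eta\ge\Phi(\xi)$ and $X/Z\ge q(\xi)$.
\end{cor}

\begin{pr}{Corollary \ref{cor:lower}}
In each of \eqref{P} and \eqref{Q} choose $k$ so that the last square vanishes. Since $P_k,Q_k\ge0$, we obtain
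\[
\frac XZ\ge p(\xi)-\frac BZ,\qquad \frac XZ\ge q(\xi)+\frac{B}{(d-1)Z}.
\]
Adding $d-1$ times the second inequality to the first removes $B$, and \eqref{pq} gives $X/Z\ge\Psi(\xi)$. The other claims follow from the same two inequalities, because $B\ge0$ by Lemma \ref{lem:convex}.
\end{pr}

\begin{pr}{Theorem \ref{thm:squares}}
Apply the divergence theorem to the fields $e^{\sigma v}|\nabla v|^2\nabla v$ and $e^{\sigma v}(\Delta v\,\nabla v-D^2v\,\nabla v)$. This gives
\[
\sigma Z+S+2A=0,\qquad \sigma(S-A)+Y-X=B,
\]
which is \eqref{ibp}. Therefore
\[
\frac{P_k}Z=\frac{Y+2kS+k^2Z}{Z}=\eta+\sigma(\sigma+3\xi)-2k(\sigma+2\xi)+k^2 ,
\]
and \eqref{P} follows. Next, $Q_k=X+2kA+k^2Z-P_k/d$, so that
\[
\frac d{d-1}\,\frac{Q_k+B}Z=\eta-\frac{\sigma(\sigma+3\xi)}{d-1}+2k\,\frac{(d+2)\xi+\sigma}{d-1}+k^2 .
\]
Completing the square in $k$ yields \eqref{Q}.
\end{pr}

\section{A complete description of the inequalities}\label{main}

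By \eqref{ibp}, every linear combination of $X+B$, $Y$, $Z$, $A$ and $S$ can be written as
\[
\mathcal F(v):=c_1(X+B)+c_2A+c_3Z .
\]
We now state our main result.

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $\sigma,c_1,c_2,c_3\in\R$, and let $\Omega$ be of convex type. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\mathcal F(v)\ge0$ for all $v\in\V(\Omega)$.
\item[(ii)] $\mathcal F(v)\ge0$ for all $v\in\V(\Omega)$ that are radial in a ball compactly contained in $\Omega$ and constant outside it.
\item[(iii)] $c_1\Phi(\xi)+c_2\xi+c_3\ge0$ for all $\xi\in\R$.
\item[(iv)] There are $k,l\in\R$ and $\theta_1,\theta_2,\theta_3\ge0$, independent of $v$, such that
\[
\mathcal F=\theta_1P_k+\theta_2(Q_l+B)+\theta_3Z .
\]
\end{itemize}
\end{theorem}

\begin{rem}
Consider an $O(d)$-invariant polynomial in the derivatives of $v$ whose monomials contain four derivatives in total. It is a combination of $\Delta^2v$, $\nabla v\cdot\nabla\Delta v$ and the five integrands of Section \ref{squares}. On the torus the first two terms can be integrated by parts, so Theorem \ref{thm:main} covers every such polynomial. The implication (i)$\Rightarrow$(iv) says that the algorithm of \cite{JM06} finds every true inequality of this order.
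\end{rem}

The essential step is the following.

\begin{prop}\label{prop:radial}
For every $\xi_0\in\R$ there are smooth non-constant radial functions $v_j$ on $\R^d$, each constant outside a ball, such that
\[
\big(\xi(v_j),\eta(v_j)\big)\to\big(\xi_0,\Phi(\xi_0)\big).
\]
\end{prop}

Here the integrals are taken over $\R^d$, and $B=0$. A dilation multiplies all of them by the same factor. Hence, after a dilation and a translation, each $v_j$ belongs to $\V(\Omega)$ for any given $\Omega$, with the same $\xi$ and $\eta$. In particular the results of Section \ref{squares} for the torus apply to $v_j$.

\begin{rem}
Pure powers $|x|^\tau$, in the spirit of \cite{La,JM06,BJM}, correspond to the points where the two parabolas meet. The arcs between and beyond these points need other profiles. A profile of Aubin--Talenti type was used on the sphere by Dolbeault, Esteban and Loss \cite{DEL}, to show that the heat flow method fails beyond the Bakry--\'Emery exponent. Our first two profiles below play a similar role.
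\end{rem}

\begin{pr}{Theorem \ref{thm:main}}
Lemma \ref{lem:convex} gives (iv)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. Since $\mathcal F/Z=c_1\eta+c_2\xi+c_3$, Proposition \ref{prop:radial} gives (ii)$\Rightarrow$(iii).

Assume (iii). Since $\Phi$ grows quadratically, $c_1\ge0$. If $c_1=0$, then $c_2=0$ and $c_3\ge0$, and (iv) holds. Otherwise we normalize $c_1=1$. The convex function $\Phi(\xi)+c_2\xi+c_3$ attains its minimum $\theta_3\ge0$ at some $\xi_0$. Thus $-c_2$ is a subgradient of $\max\{p,q\}$ at $\xi_0$. This means that for some $\theta\in[0,1]$,
\[
\theta p(\xi_0)+(1-\theta)q(\xi_0)=\Phi(\xi_0),\qquad
\theta p'(\xi_0)+(1-\theta)q'(\xi_0)=-c_2 .
\]
Choose
\begin{equation}\label{kl}
k:=\sigma+2\xi_0,\qquad l:=-\frac{(d+2)\xi_0+\sigma}{d-1}.
\end{equation}
Then \eqref{P} and \eqref{Q} become
\begin{align*}
\frac{P_k}Z&=\eta-p(\xi_0)-p'(\xi_0)(\xi-\xi_0),\\
\frac d{d-1}\,\frac{Q_l+B}Z&=\eta-q(\xi_0)-q'(\xi_0)(\xi-\xi_0).
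\end{align*}
Consequently,
\[
\theta P_k+(1-\theta)\frac d{d-1}(Q_l+B)=Z\big(\eta-\Phi(\xi_0)+c_2(\xi-\xi_0)\big)=\mathcal F-\theta_3Z,
\]
which is (iv).
\end{pr}

\begin{pr}{Proposition \ref{prop:radial}}
The set of $\xi_0$ for which the claim holds is closed, by a diagonal argument. We may therefore exclude finitely many values of $\xi_0$. Let $k$ and $l$ be given by \eqref{kl}, and assume that both are non-zero. Unless $(\sigma,d)=(0,4)$, we may also assume by \eqref{pq} that $p(\xi_0)\ne q(\xi_0)$. The exceptional pair is treated in Step 4.

\smallskip\noindent\emph{Step 1. Reduction.}
If $q(\xi_0)>p(\xi_0)$, it suffices to find $v_j$ with $Q_l/Z\to0$. Indeed, \eqref{Q} reads
\[
\frac d{d-1}\,\frac{Q_l}Z=\big(\eta-q(\xi)\big)+\Big(\frac{d+2}{d-1}\Big)^2(\xi-\xi_0)^2,
\]
and both terms on the right are non-negative by Corollary \ref{cor:lower}. Hence $\xi\to\xi_0$ and $\eta\to q(\xi_0)$. In the same way, if $p(\xi_0)\ge q(\xi_0)$, it suffices by \eqref{P} to find $v_j$ with $P_k/Z\to0$.

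Let $\kappa:=l$ in the first case and $\kappa:=k$ in the second, and put $s:=\sigma/\kappa$. For $v=\kappa^{-1}\log w$ we have $e^{\sigma v}=w^s$ and $D^2v+\kappa\nabla v\otimes\nabla v=D^2w/(\kappa w)$. Thus
\begin{equation}\label{w}
\begin{gathered}
P_\kappa=\kappa^{-2}\int w^{s-2}(\Delta w)^2dx,\qquad
Q_\kappa=\kappa^{-2}\int w^{s-2}|(D^2w)^\circ|^2dx,\\
Z=\kappa^{-4}\int w^{s-4}|\nabla w|^4dx .
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 2. The profiles.}
Let $q(\xi_0)>p(\xi_0)$. Then $\xi_0=-l(s+d-1)/(d+2)$, and
\[
(3\xi_0+\sigma)\big(\sigma-(d-4)\xi_0\big)=\frac{l^2(d-1)^2}{(d+2)^2}\,(s-3)(2s+d-4).
\]
By \eqref{pq} this is positive. So there are two possibilities, and with $r=|x|$ we choose
\begin{itemize}
\item[(a)] $W:=1-r^2$ if $s>3$;
\item[(b)] $W:=1+r^2$ if $s<(4-d)/2$.
\end{itemize}
In both cases $(D^2W)^\circ=0$.

Let $p(\xi_0)>q(\xi_0)$. Then $\xi_0=k(1-s)/2$, and
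\[
(3\xi_0+\sigma)\big(\sigma-(d-4)\xi_0\big)=-\frac{k^2}4\,(s-3)\big((d-2)s+4-d\big)
\]
is negative. Again there are two possibilities, and we choose
\begin{itemize}
\item[(c)] $W:=1-r^{2-d}$ for $d\ge3$ and $W:=\log r$ for $d=2$, if $s>3$;
\item[(d)] $W:=1+r^{2-d}$ if $d\ge3$ and $s<(d-4)/(d-2)$.
\end{itemize}
In both cases $\Delta W=0$ for $r>0$.

In all four cases the condition on $s$ ensures that
\begin{equation}\label{J}
J:=\int_{\{W>0\}}W^{s-4}|\nabla W|^4dx<\infty .
\end{equation}
To see this, pass to polar coordinates. Near $r=1$ in (a) and (c) the integrand is of order $|r-1|^{s-4}$. At infinity in (b) it is of order $r^{2s+d-5}$. At the origin in (d) it is of order $r^{d-5-(d-2)s}$. At infinity in (c) and (d) it is of order $r^{-3(d-1)}$, up to a power of $\log r$ when $d=2$. All of these are integrable.

\smallskip\noindent\emph{Step 3. Truncation.}
Fix a smooth positive function $\chi^-$ on $\R$ that is constant on $(-\infty,1]$ and equal to the identity on $[2,\infty)$. Fix a smooth positive function $\chi^+$ on $(0,\infty)$ that is equal to the identity on $(0,1]$ and constant on $[2,\infty)$. For $j\ge4$ put
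\[
\chi_j(t):=j^{-1}\chi^-(jt)\quad(t\le1),\qquad \chi_j(t):=j\chi^+(t/j)\quad(t\ge1).
\]
Then $\chi_j''$ vanishes outside $T_j:=[1/j,2/j]\cup[j,2j]$. On $T_j$ we have
\[
C^{-1}t\le\chi_j(t)\le Ct,\qquad|\chi_j''(t)|\le C/t,
\]
with $C$ independent of $j$.

In cases (a) and (b), and in case (c) with $d=2$, set $w_j:=\chi_j(W)$. In the remaining cases $W=1\pm r^{2-d}$, and we set
\[
w_j:=\chi_j\big(1\pm\zeta(r/j)\,r^{2-d}\big),
\]
where $0\le\zeta\le1$ is smooth, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. In every case $w_j$ is smooth, positive, radial and constant outside a ball. Note that it is constant near the origin whenever $W$ is singular there.

Where $w_j=\chi_j(W)$ we have
\[
D^2w_j=\chi_j'(W)D^2W+\chi_j''(W)\,\nabla W\otimes\nabla W .
\]
The first term does not contribute to $Q_\kappa$ in cases (a) and (b), nor to $P_\kappa$ in cases (c) and (d). If the cut-off $\zeta$ is present, then on the annulus $j\le r\le2j$ the argument of $\chi_j$ lies in $[3/4,5/4]$, where $\chi_j$ is the identity, and $|D^2w_j|\le Cj^{-d}$ there. By \eqref{w}, the relevant square for $v_j:=\kappa^{-1}\log w_j$ is therefore at most
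\begin{equation}\label{error}
C\int_{\{W\in T_j\}}W^{s-4}|\nabla W|^4dx+Cj^{-d}.
\end{equation}
This tends to zero by \eqref{J} and dominated convergence. On the other hand, $\liminf Z(v_j)\ge\kappa^{-4}J>0$ by Fatou's lemma. Step 1 now gives the claim.

\smallskip\noindent\emph{Step 4. The case $\sigma=0$, $d=4$.}
Here $p=q$. Take $\kappa=k$, so that $s=0$, and use $W=1+r^{-2}$ with the truncation of Step 3. In polar coordinates the integrand of \eqref{J} is comparable to $r^{-1}$ near the origin. Hence $Z(v_j)\to\infty$. The set $\{W\in T_j\}$ is an annulus whose radii have a bounded ratio, so \eqref{error} stays bounded. Thus $P_k/Z\to0$, and Step 1 applies again.
\end{pr}

\section{Optimal constants in related functional inequalities}\label{constants}

In this section $\sigma=1$ and $u=e^v$. The left-hand side of \eqref{ineq1} is $Z$, the integral on the right-hand side is $X$, and
\begin{equation}\label{sqrt}
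4\io|D^2\sqrt u|^2dx=\io u\,\Big|D^2v+\frac12\nabla v\otimes\nabla v\Big|^2dx=X+A+\frac Z4 .
\end{equation}

\begin{theorem}\label{thm:constants}
Consider \eqref{ineq1} and \eqref{ineq2} for smooth positive functions with zero Neumann data.
\begin{itemize}
\item[(i)] In every $\Omega$ of convex type the optimal constants are
\[
C_1=\begin{cases}9,&d=2,\\[1mm] \dfrac{4(d+2)^2}{4d-1},&d\ge3,\end{cases}
\qquad C_2=\frac{d(d+2)}{4(4d-1)} .
\]
\item[(ii)] The smallest constants that are valid in all smooth bounded domains of $\R^d$ are
\[
C_1=d+8,\qquad C_2=\frac{d+4+\sqrt{d^2+8d}}{32}.
\]
\end{itemize}
\end{theorem}

On the torus, the validity of \eqref{ineq2} with the constant in (i) is due to J\"ungel and Matthes \cite{JM08}. The constants obtained in \cite{Wi} and \cite{CFHS} are $(2+\sqrt d)^2$ and $1+\sqrt d/2+d/8$.

\begin{rem}
The constant $d+8$ also serves for a general diffusivity $a\in C^1((0,\infty))$, $a>0$. Let $\Lambda=\Lambda(u)$ with $\Lambda'(u)=a(u)/u$, and let $e=\nabla\Lambda/|\nabla\Lambda|$ where $\nabla\Lambda\neq0$. Then
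\[
\io\frac{a(u)^3}{u^3}|\nabla u|^4dx=\io|\nabla\Lambda|^2\nabla\Lambda\cdot\nabla u\,dx
=-\io u|\nabla\Lambda|^2D^2\Lambda:(\mathrm{Id}+2e\otimes e)\,dx .
\]
Since $|\mathrm{Id}+2e\otimes e|^2=d+8$, the Cauchy--Schwarz inequality gives
\[
\io\frac{a(u)^3}{u^3}|\nabla u|^4dx\le(d+8)\io u\,a(u)|D^2\Lambda|^2dx .
\]
This inequality is stated in \cite[Theorem 4.1]{CFH} with the constant $(1+\sqrt d)^2$. The case $a\equiv1$ of Theorem \ref{thm:constants}(ii) shows that this value is too small for $d\le12$. The argument given there yields $(2+\sqrt d)^2$.
\end{rem}

For (ii) we need to know that the bound $X/Z\ge\Psi(\xi)$ cannot be improved. It is attained in thin horns.

\begin{lem}\label{lem:horn}
For every $\xi_0\ne0$ there are smooth bounded domains $\Omega_j\subset\R^d$ and $v_j\in\V(\Omega_j)$ such that $A/Z\to\xi_0$ and $X/Z\to\Psi(\xi_0)$.
\end{lem}

\begin{pr}{Lemma \ref{lem:horn}}
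Put $\mu:=-1/\xi_0$ and $\theta:=(3-\mu)/(d-1)$. For $L>2$ let $V\in C^\infty((0,\infty))$ be equal to $\mu\log\rho$ on $[1,L]$, and constant on $(0,1/2]$ and on $[2L,\infty)$. We choose it so that $V(\rho)$ for $\rho\le1$, and $V(L\rho)-\mu\log L$ for $\rho\ge1$, do not depend on $L$.

Write $x=(x_1,x')$. Fix a smooth bounded domain of revolution about the $x_1$-axis, contained in $\{x_1>1/8\}$, that coincides with $\{|x'|<x_1^\theta\}$ for $1/4\le x_1\le3L$. Let $\Omega_\varepsilon$ be its image under $(x_1,x')\mapsto(x_1,\varepsilon x')$, and set
\[
v(x):=V\Big(\sqrt{x_1^2+\theta|x'|^2}\Big).
\]
For small $\varepsilon$ this function is smooth on $\bar\Omega_\varepsilon$, and it is constant for $x_1\le1/4$ and for $x_1\ge3L$. In between, $\nabla v$ is parallel to $(x_1,\theta x')$, which is tangent to the surface $|x'|=\varepsilon x_1^\theta$. Hence $v\in\V(\Omega_\varepsilon)$.

At the point $(\rho,0)$ of the axis, $\nabla v=V'e_1$ and $D^2v=\operatorname{diag}(V'',\theta V'/\rho,\dots,\theta V'/\rho)$. Divide $Z$, $A$ and $X$ by the volume of the $(d-1)$-dimensional ball of radius $\varepsilon$, and let $\varepsilon\to0$. Since $(d-1)\theta=3-\mu$, the limits are
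\begin{align*}
\int_0^\infty e^V(V')^4\rho^{3-\mu}d\rho&=\mu^4\log L+O(1),\\
\int_0^\infty e^V(V')^2V''\rho^{3-\mu}d\rho&=-\mu^3\log L+O(1),\\
\int_0^\infty e^V\Big((V'')^2+(d-1)\frac{\theta^2(V')^2}{\rho^2}\Big)\rho^{3-\mu}d\rho&=\mu^2\big(1+(d-1)\theta^2\big)\log L+O(1).
\end{align*}
The terms $O(1)$ do not depend on $L$, by scaling. As $L\to\infty$, the two ratios tend to $-1/\mu=\xi_0$ and to $\xi_0^2\big(1+(d-1)\theta^2\big)=\Psi(\xi_0)$.
\end{pr}

\begin{pr}{Theorem \ref{thm:constants}}
(i) By Corollary \ref{cor:lower} we have $X/Z\ge\max\{q(\xi),\Psi(\xi)\}$. By Proposition \ref{prop:radial}, the pair $(\xi,X/Z)$ can approach any point $(\xi_0,\Phi(\xi_0))$.

The minimum of $q$ is $(4d-1)/(4(d+2)^2)$, attained at $\xi_0=-(5d+1)/(2(d+2)^2)$. For $d\ge3$ we have $-1/3\le\xi_0<0$, so that $\Phi(\xi_0)=q(\xi_0)$ by \eqref{pq}. This gives $C_1$ for $d\ge3$. For $d=2$ we have $q(\xi)=16\xi^2+11\xi+2\ge1/9$ if $\xi\ge-1/3$, and $\Psi(\xi)\ge\xi^2\ge1/9$ if $\xi\le-1/3$. Since $\Phi(-1/3)=1/9$, we get $C_1=9$.

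For $C_2$ we use the identity
\[
(d-1)^2q(\xi)-(4d-1)\Big(\xi+\frac14\Big)=\Big((d+2)\xi+\frac12\Big)^2 .
\]
It shows that $A+Z/4\le(d-1)^2X/(4d-1)$. The square vanishes at $\xi_0=-1/(2(d+2))$, where $\Phi=q$ by \eqref{pq}, so this bound is optimal. By \eqref{sqrt}, $4C_2=1+(d-1)^2/(4d-1)$, as claimed.

(ii) By Corollary \ref{cor:lower}, Lemma \ref{lem:horn} and \eqref{sqrt}, we have $1/C_1=\min\Psi$ and $4C_2=1+\lambda$, where $\lambda:=\max_\xi(\xi+\frac14)/\Psi(\xi)$. Here
\[
(d-1)\Psi(\xi)=(d+8)\xi^2+6\xi+1,
\]
so $\min\Psi=1/(d+8)$. The number $\lambda>0$ is the one for which $\lambda\Psi(\xi)-\xi-\frac14$ has a double root. This condition reads $4\lambda^2-(d-4)\lambda-(d-1)=0$, and so $\lambda=(d-4+\sqrt{d^2+8d})/8$.
\end{pr}

\section{Applications to the porous medium and fast diffusion equations}\label{porous}

Let $\Omega$ be of convex type, and consider \eqref{PME} with zero Neumann data. We call $I_\beta$ a \emph{Lyapunov functional} if it is non-increasing along every positive solution $u\in C^\infty([0,T]\times\bar\Omega)$. Set
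\[
\gamma:=1+\frac\beta2,\qquad\sigma:=m+\beta+1=m+2\gamma-1 .
\]

\subsection{The criterion}

\begin{theorem}\label{thm:PME}
Let $d\ge2$ and $m,\beta\in\R$. Then $I_\beta$ is a Lyapunov functional for \eqref{PME} if and only if either $\gamma=m$, or the quadratic polynomial
\[
R(k):=4(d-1)^2(k-m)(k-\gamma)+d(3k-\sigma)\big((d-2)\sigma-(d-4)k\big)
\]
is non-negative on the closed interval with endpoints $m$ and $\gamma$.
\end{theorem}

\begin{rem}
We have
\[
R(k)=(d+2)^2k^2-2bk+4(d-1)^2m\gamma-d(d-2)\sigma^2,
\]
where
\[
b:=(d+2)m-2(d^2-3d-1)\gamma+d(2d-5).
\]
So the criterion is a single inequality, to be checked at the point of the interval that is closest to $b/(d+2)^2$.
\end{rem}

\begin{rem}
Consider the Navier--Stokes--Korteweg system with capillarity $\rho^\beta$ and Bresch--Desjardins viscosities generated by $\rho^m$, $m>0$. The capillary term in the Bresch--Desjardins entropy balance \cite{BDL,GL} is a positive multiple of $\int\nabla\rho^m\cdot\nabla\frac{\delta I_\beta}{\delta\rho}\,dx$. This is $m$ times the dissipation $\mathcal D$ in \eqref{diss} below. Theorem \ref{thm:PME} thus says exactly when that term has a sign.
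\end{rem}

\begin{pr}{Theorem \ref{thm:PME}}
With $v=\log u$ we have
\[
u_t=u^m\big(\Delta v+m|\nabla v|^2\big),\qquad
\frac{\delta I_\beta}{\delta u}=-u^{\beta+1}\big(\Delta v+\gamma|\nabla v|^2\big).
\]
Hence
\begin{equation}\label{diss}
-\frac d{dt}I_\beta(u)=\mathcal D(v):=Y+(m+\gamma)S+m\gamma Z .
\end{equation}
By \eqref{ibp}, $\mathcal D$ is of the form $\mathcal F$ with $c_1=1$. If statement (i) of Theorem \ref{thm:main} holds for $\mathcal D$, then $I_\beta$ is a Lyapunov functional. If it fails, then by (ii) there is $v_0$ with $\mathcal D(v_0)<0$ that is constant outside a ball compactly contained in $\Omega$. The datum $e^{v_0}$ satisfies all compatibility conditions. Standard parabolic theory gives a smooth positive solution for a short time, and $I_\beta$ initially increases along it.

It remains to evaluate (iii). Put $k:=\sigma+2\xi=-S/Z$. By \eqref{ibp},
\[
\frac{\mathcal D}Z=\eta-p(\xi)+(k-m)(k-\gamma),
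\]
and by \eqref{pq},
\[
4(d-1)^2\big(q(\xi)-p(\xi)\big)=d(3k-\sigma)\big((d-2)\sigma-(d-4)k\big).
\]
So (iii) states that for every $k\in\R$ at least one of $(k-m)(k-\gamma)$ and $R(k)$ is non-negative. This is the asserted criterion.
\end{pr}

\subsection{Three explicit ranges}

\begin{cor}\label{cor:PME}
Let $d\ge2$.
\begin{itemize}
\item[(a)] If $I_\beta$ is a Lyapunov functional, then $2m-4\le\beta\le2m-1$. All of these $\beta$ give Lyapunov functionals if and only if
\[
m\ge\frac{5d-2}{3d}.
\]
\item[(b)] For the heat equation, $m=1$, the functional $I_\beta$ is a Lyapunov functional if and only if
\[
-\frac{2d(d+2)}{2d^2+1}\le\beta\le1 .
\]
\item[(c)] The nonlinear Fisher information $I_{2m-3}$ is a Lyapunov functional if and only if $m\ge1-1/d$.
\end{itemize}
\end{cor}

For $m=2$, part (a) gives the exact range $0\le\beta\le3$ in every dimension, which enlarges the range of \cite{AB}. Part (b) shows that the lower endpoint in \cite{JP} is optimal. It corresponds to the Bakry--\'Emery exponent $(2d^2+1)/(d-1)^2$ that appears on the sphere in \cite{DEL}. The sufficiency in (c) is known, see \cite{ST} for the whole space and \cite{CFH} for convex domains.

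\begin{pr}{Corollary \ref{cor:PME}}
(a) We have
\[
R(\sigma/3)=\tfrac29(d-1)^2(\beta+1-2m)(2m-4-\beta).
\]
If $\beta\notin[2m-4,2m-1]$, this number is negative and $\sigma/3$ lies strictly between $m$ and $\gamma$. So the criterion fails.

The remaining range is $m-1\le\gamma\le m+\frac12$. Since $R$ is convex, the criterion holds as soon as $R\ge0$ and $R'\ge0$ at the left endpoint of the interval.

First let $m<\gamma\le m+\frac12$, and assume only $m\ge1$. Then
\[
R(m)=d(2m+1-2\gamma)\big(2m+(d-2)(2\gamma-1)\big)\ge0 .
\]
The number $\frac12R'(m)$ is affine in $\gamma$. It equals $d\big(3(d-1)m-2d+5\big)$ at $\gamma=m$ and $(d-1)(3dm-d+1)$ at $\gamma=m+\frac12$. Both values are positive, so the criterion holds.

Next let $m-1\le\gamma<m$. Then
\begin{align*}
R(\gamma)&=d(\gamma-m+1)\big((d-2)(m-1)+d\gamma\big),\\
\tfrac12R'(\gamma)&=(3d^2-2d+2)(\gamma-m+1)+(d-1)(3dm-5d+2).
\end{align*}
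If $m\ge(5d-2)/(3d)$, then $m>1$ and both numbers are non-negative. If $m<(5d-2)/(3d)$, then for $\gamma=m-1$ we have $R(\gamma)=0$ and $R'(\gamma)<0$, and the criterion fails.

(b) By (a) only $0\le\gamma\le\frac32$ is possible, and the proof of (a) covers $1<\gamma\le\frac32$. Put $\gamma_*:=(d-1)^2/(2d^2+1)$, and note that $\gamma_*<\frac12$. For $m=1$,
\[
\min_{k\in\R}R(k)=\frac{4(d-1)^2(2d^2+1)}{(d+2)^2}\,(1-\gamma)(\gamma-\gamma_*),
\]
so the criterion holds for $\gamma_*\le\gamma\le1$. If $0<\gamma<\gamma_*$, the point $k=2\gamma(d+1)/(d+2)$ lies in $(\gamma,1)$, and there
\[
R(k)=\frac{4d(2d^2+1)}{d+2}\,\gamma(\gamma-\gamma_*)<0 .
\]
If $\gamma=0$, then $R(k)=(d+2)^2k^2-4(d-1)^2k$ is negative for small $k>0$. Finally, $2\gamma_*-2=-2d(d+2)/(2d^2+1)$.

(c) Here $\gamma=m-\frac12$ and $\sigma=3m-2$. For $0\le t\le\frac12$,
\[
R(m-t)=\big((d+2)t-2\big)^2+2(d-1)(2-3t)(dm-d+1).
\]
This is non-negative if $m\ge1-1/d$. Otherwise it is negative at $t=2/(d+2)$.
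\end{pr}

\section{The case of the DLSS equation}\label{quantum}

We consider \eqref{DLSS} on $\T^d$ and put
\[
\alpha_\pm:=\frac{(\sqrt d\pm1)^2}{d+2}.
\]

\begin{theorem}\label{thm:DLSS}
Let $d\ge2$ and $\alpha\in\R$. The entropy $E_\alpha$ is non-increasing along every smooth positive solution of \eqref{DLSS} on $\T^d$ if and only if
\[
\begin{cases}
\alpha_-\le\alpha\le\dfrac32,&d=2,3,\\[3mm]
\alpha_-\le\alpha\le\alpha_+,&4\le d\le7,\\[2mm]
\dfrac{d-4}{2(d-2)}\le\alpha\le\alpha_+,&d\ge8 .
\end{cases}
\]
\end{theorem}

\begin{rem}
These are the ranges found for radial solutions in \cite{BJM}. The interval $[\alpha_-,\alpha_+]$ of \cite{JM08} is thus optimal exactly for $4\le d\le7$. As $d\to\infty$ it shrinks to the point $1$, whereas the true range always contains $[1/2,1]$. The functional $\int(u-\log u)\,dx$, which corresponds to $\alpha=0$ and decreases when $d=1$, is not a Lyapunov functional in any higher dimension.
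\end{rem}

\begin{pr}{Theorem \ref{thm:DLSS}}
Let $v=\log u$ and $\sigma=\alpha$. Since
\[
D^2\big(h_\alpha'(u)\big)=u^{\alpha-1}\big(D^2v+(\alpha-1)\nabla v\otimes\nabla v\big),
\]
two integrations by parts give
\[
-\frac d{dt}E_\alpha(u)=X+(\alpha-1)A .
\]
Every smooth positive function is the initial value of a local smooth solution. By Theorem \ref{thm:main}, the exponent $\alpha$ is therefore admissible if and only if for every $\xi\in\R$ at least one of
\begin{align*}
p(\xi)+(\alpha-1)\xi&=\xi(4\xi+2\alpha-1),\\
G(\xi):=(d-1)^2\big(q(\xi)+(\alpha-1)\xi\big)&=(d+2)^2\xi^2+\big((d+1)(d+2)\alpha-(d-1)^2\big)\xi+d\alpha^2
\end{align*}
is non-negative. Equivalently, $G\ge0$ on the open interval $K$ with endpoints $0$ and $\xi_0:=(1-2\alpha)/4$.

The discriminant of $G$ is $(d+2)^2(d-1)^2(\alpha-\alpha_-)(\alpha-\alpha_+)$. So every $\alpha\in[\alpha_-,\alpha_+]$ is admissible. For any other $\alpha$, the polynomial $G$ has a negative minimum at
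\[
\xi_1:=\frac{(d-1)^2-(d+1)(d+2)\alpha}{2(d+2)^2}.
\]
Since $G(0)\ge0$, such an $\alpha$ is admissible if and only if $\xi_1\notin K$ and $G(\xi_0)\ge0$. We compute
\begin{gather*}
G(\xi_0)=\frac d{16}(3-2\alpha)\big(2(d-2)\alpha+4-d\big),\\
\xi_1-\xi_0=\frac{\alpha-\alpha^\sharp}{2(d+2)},\qquad\alpha^\sharp:=\frac{2+8d-d^2}{2(d+2)} .
\end{gather*}
The number $\alpha^\sharp$ is decreasing in $d\ge2$. It equals $3/2$, $1/2$ and $1/10$ for $d=4$, $7$ and $8$, respectively.

Let $\alpha>\alpha_+$. Then $\alpha>1$, so $\xi_0<0$ and $\xi_1<0$. Hence $\xi_1\in K$ exactly when $\alpha>\alpha^\sharp$. For $d\ge4$ we have $\sqrt d\,(6-d)\le4$, which means $\alpha^\sharp\le\alpha_+$. So no such $\alpha$ is admissible. For $d=2,3$ the condition $G(\xi_0)\ge0$ means $\alpha\le3/2$, and then $\alpha<\alpha^\sharp$. So the admissible exponents in this range are those with $\alpha\le3/2$.

Let $\alpha<\alpha_-$. Since $\alpha_-<(d-1)^2/((d+1)(d+2))$, we have $\xi_1>0$. Hence $\xi_1\in K$ exactly when $\alpha<\alpha^\sharp$. For $d\le7$ we have $\alpha_-<1/2\le\alpha^\sharp$, so no such $\alpha$ is admissible. For $d\ge8$ the condition $G(\xi_0)\ge0$ means $\alpha\ge(d-4)/(2(d-2))$, and then $\alpha\ge1/3>\alpha^\sharp$. So these are the admissible exponents below $\alpha_-$. Finally, $(d-4)/(2(d-2))\le\alpha_-$ because $G(\xi_0)\ge0$ at $\alpha=\alpha_-$. This completes the proof.
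\end{pr}

\end{document}
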